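# Auxiliary-field theory of the Bose gas near $T_c$: the condensate density at large $N$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The leading-order auxiliary-field (LOAF) approximation of Cooper *et al.* predicts a continuous Bose-Einstein transition with $\Delta T_c/T_0=2.33\,\rho^{1/3}a$. The formal $1/N$ expansion gives the same slope, but neither calculation controls its error. We determine rigorously the condensate density of the $N$-component classical-field theory on the cubic lattice throughout the critical region. The result holds at every coupling, with the thermodynamic limit taken before $N\to\infty$. The limiting condensate density is zero up to an explicit threshold and linear beyond it. At weak coupling the threshold corresponds to the slope $8\pi/[3\zeta(3/2)^{4/3}]=2.33$. The main tool is a Bogoliubov inequality in which a fluctuating block field replaces the order parameter. We also show that the weakly coupled LOAF solution has negative compressibility just below $T_c$, so that its own continuous transition is not an equilibrium one.

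## I. INTRODUCTION

The question of how repulsion moves the Bose-Einstein transition goes back to London's explanation of the lambda point [1]. For decades, calculations disagreed on the sign of the shift and on its dependence on the scattering length $a$ (see the reviews in Refs. [2,3]). Baym and collaborators [4] argued that the leading shift is
$$\Delta T_c/T_0=c\,\rho^{1/3}a,$$
and that $c$ is fixed by the critical density of a classical field theory. Simulations of that theory give $c=1.32\pm0.02$ and $1.29\pm0.05$ [5].

Analytic work on $c$ requires a resummation. Baym, Blaizot and Zinn-Justin [6] extended the theory to $N$ real components and found $c=2.33$ at order $1/N$. The formal expansion was continued in Ref. [7]. Cooper *et al.* [8] introduced auxiliary fields for the normal and anomalous densities. Their LOAF approximation is conserving and gapless, and it yields $2.33$ together with a continuous onset of the condensate. These calculations have no error estimates. The difficulty is that locating the transition to order $1/N$ requires control of fluctuations on all lengths up to order $N$.

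The published theorems stop short of this accuracy. For the quantum gas, the shift is bounded above by a multiple of $(\rho^{1/3}a)^{1/2}$ [3,9]. A linear shift has been proved within the Bogoliubov free-energy functional [10]. For the classical field, the infrared bound [11] shows that condensation begins no later than in the ideal gas, but it gives no shift. Kupiainen [12] proved that the $1/N$ expansion of the lattice $O(N)$ model is asymptotic at fixed temperature above the limiting critical point. Recent large-$N$ theorems for the continuum field in three dimensions [13] and for the quantum gas [14] assume a finite volume and a coupling that is small compared with the mass or chemical potential.

In this paper we obtain the condensate density $\rho_0$ of the classical field inside the critical region. Let $\rho_c^0$ be the ideal critical density, summed over the $N$ components. For every coupling $g>0$ we prove that
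$$
\rho_0=\max\{\rho-\rho_c^0+b(g),\,0\}+o(1)\qquad(N\to\infty),
$$
where $b(g)$ is an explicit integral. Its continuum version, and the number $2.33$, are due to Ref. [6]. What is new is the theorem: matching upper and lower bounds on $\rho_0$, in infinite volume, down to the point where the condensate disappears. We do not prove a result for $N=2$ or for the quantum gas.

We combine infrared bounds with integration by parts, as in Ref. [15], and with local rotations of the field, as in Ref. [16]. The additional idea is to rotate about the direction of a block field. This compares the self-energies at two momenta without requiring the mass renormalization to be known.

Section II sets up the formalism and states the theorem. Section III derives the rotation inequality, and Sec. IV applies it to small momenta. Section V computes the self-energy and completes the proof. We examine LOAF in Sec. VI and discuss the results in Sec. VII. The appendices contain three supporting calculations.

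## II. THE AUXILIARY-FIELD FORMALISM

### A. The classical-field theory

The field is $\phi_x\in\mathbb R^N$, $x\in\mathbb Z^3$, with action
$$
S=\frac12\sum_{\langle xy\rangle}|\phi_x-\phi_y|^2+\sum_x\Big[\frac r2|\phi_x|^2+\frac g{4N}|\phi_x|^4\Big]. \tag{1}
$$
Let $L$ be minus the lattice Laplacian, with symbol $\epsilon(p)=2\sum_j(1-\cos p_j)$, and let $G_0=L^{-1}$. We write $\int_p=(2\pi)^{-3}\int_{[-\pi,\pi]^3}d^3p$. The ideal critical density is $\rho_c^0=NG_0(0)$. The critical region is parametrized by
$$
r=-gG_0(0)-\nu/N ,
$$
with $\nu$ bounded.

Let $\langle\cdot\rangle$ be any infinite-volume limit point of the measures $e^{-S}$ on periodic cubes of even side. The density and the condensate density are
$$
\rho=\langle|\phi_0|^2\rangle,\qquad \rho_0=\lim_{x\to\infty}\langle\phi_0\cdot\phi_x\rangle .
$$
The polarization, the composite-field propagator and the self-energy are
$$
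\Pi(q)=\int_p\frac1{\epsilon(p)\epsilon(q-p)},\qquad
\mathcal D(q)=\frac{2g}{1+g\Pi(q)},\qquad
\Sigma(p)=\int_q\frac{\mathcal D(q)}{\epsilon(p-q)} .
$$
We put
$$
b(g)=\int_p\frac{\Sigma(p)-\Sigma(0)}{\epsilon(p)^2},\qquad \xi_\infty=\frac{\nu-\Sigma(0)}g. \tag{2}
$$

**Theorem.** *Fix $g>0$. Then $0<b(g)<\infty$, and as $N\to\infty$,*
$$
\rho-\rho_c^0\to\xi_\infty,\qquad \rho_0\to\max\{\xi_\infty+b(g),0\}. \tag{3}
$$
*The convergence is uniform in the choice of limit point and in bounded $\nu$. If $\xi_\infty<-b(g)$, then $\rho_0\le N^{-1/25}$ for all large $N$. Finally, $b(g)/g\to1/(16\pi^2)$ as $g\to0$.*

We use the following notation:

- $(f,f')=\sum_xf_xf'_x$ and $\phi(f)=\sum_xf_x\phi_x$.
- $|f|_s$ is an $\ell^s$ norm, and $\|X\|_s=\langle|X|^s\rangle^{1/s}$.
- $A\lesssim B$ means $A\le CB$, where $C$ depends only on $g$, on a bound for $|\nu|$, and on the order of the norms involved.

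Throughout, $N$ is large. The singlet composite fields and the auxiliary field are
$$
F(f,f')=\frac{\phi(f)\cdot\phi(f')}N,\qquad F(x,y)=\frac{\phi_x\cdot\phi_y}N,
$$
$$
\chi_x=r+gF(x,x)=g[F(x,x)-G_0(0)]-\nu/N. \tag{4}
$$

### B. Pure phases

Gaussian domination [11] states that, on an even periodic cube,
$$\langle e^{\phi(f)}\rangle\le e^{(f,L^{-1}f)/2}$$
for every $\mathbb R^N$-valued $f$ with $\sum_xf_x=0$.

All moments are bounded uniformly in the volume. To see this, integrate by parts against $|\phi_0|^{2j}\phi_0$ and drop the hopping term, which is nonnegative by Hölder's inequality. Limit points therefore exist. They are translation-invariant Gibbs measures and obey the same bound with $G_0$. Every such measure is a mixture of ergodic Gibbs measures [17], which we call *pure phases*.

The bound survives in almost every pure phase. Let $f$ have finite support and zero sum, and let $X_B$ be the average of the translates of $X=e^{\phi(f)}$ over a cube $B$. Since $G_0$ tends to zero at infinity,
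$$\limsup_{B}\langle X_B^j\rangle\le e^{j(f,G_0f)/2}.$$
By the ergodic theorem and Fatou's lemma, the same bound holds for the $j$th moment of the pure-phase expectation of $X$. Letting $j\to\infty$ proves the claim.

For general $f$, subtract $\sum_xf_x$ spread uniformly over a growing cube. With $M=\langle\phi_0\rangle$ and $\psi=\phi-M$, we obtain
$$
\langle e^{\psi(f)}\rangle\le e^{(f,G_0f)/2}. \tag{5}
$$

From now on $\langle\cdot\rangle$ is a pure phase satisfying (5). All estimates will be uniform over such phases. By (5), the correlation $\langle\psi_0\cdot\psi_x\rangle/N$ has a spectral density $G(p)$ with $0\le G\le1/\epsilon$. In particular it decays, so $\rho_0$ in the original measure is the average of $M^2$ over pure phases.

Define the deficits
$$
d(p)=1-\epsilon(p)G(p)\in[0,1],\qquad \delta=\int_p\frac{d}{\epsilon},\qquad \delta_*=\delta+\frac1N .
$$
With $\xi=\rho-\rho_c^0$ we have the exact relations
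$$
M^2=\xi+N\delta,\qquad \bar\chi:=\langle\chi_0\rangle=(g\xi-\nu)/N. \tag{6}
$$
The task is to determine $N\delta$ and $N\bar\chi$ up to $o(1)$.

### C. Schwinger-Dyson identities

For a polynomial vector field $V=(V_x)$ with rapidly decreasing coefficients, set
$$
\operatorname{div}_SV=\sum_x\big[V_x\cdot(L\phi+\chi\phi)_x-\partial_{\phi_x}\!\cdot V_x\big].
$$
Integration by parts gives
$$
\langle X\operatorname{div}_SV\rangle=\langle V\cdot\nabla X\rangle,\qquad
\langle(\operatorname{div}_SV)^2\rangle=\langle V\cdot S''V+\operatorname{tr}(\nabla V)^2\rangle, \tag{7}
$$
where $S''=L+\chi+(2g/N)\phi\phi^T$ and the last two terms are local.

Taking $V$ supported at the origin and equal to $\phi_x/N$ there gives
$$
\langle\chi_0F(0,x)\rangle=\int_pd(p)e^{ipx}. \tag{8}
$$

Let $\bar F=G_0(0)+\xi/N$, and let $e_1,\dots,e_N$ be the coordinate vectors of $\mathbb R^N$. Apply the second identity in (7) to $V=fe_a$, sum over $a$, and let $f$ spread out. Positivity gives $\bar\chi\ge-2g\bar F/N$, so $\xi\ge-C$ by (6).

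At $x=0$, Eq. (8) gives $\bar\chi\bar F\le\int_pd\le12\delta$, so $\xi\lesssim N\delta_*$. Consequently
$$
M^2\lesssim N\delta_*,\qquad N\delta_*\le M^2+C,\qquad |\bar\chi|\lesssim\delta_*,\qquad \bar F\lesssim1. \tag{9}
$$

## III. A BOGOLIUBOV INEQUALITY WITH A FLUCTUATING ORDER PARAMETER

Let $\theta$, $h$ and $H$ be real, even, rapidly decreasing functions, with $\hat H\ge0$. Here $\theta$ acts by multiplication and $H$ by convolution. Define
$$
Z=\theta L-L\theta,\qquad K=HZ,
$$
$$
Q(v)=\sum_{\langle xy\rangle}(\theta_x-\theta_y)^2\,v_x\cdot v_y,\qquad Q'(v)=Q(v)-(Zv,(2H-HLH)Zv).
$$
We use two choices of order parameter:

- **(a)** $n=M$.
- **(b)** $n=\phi(h)$, with $\hat\theta\ge0$ and $\hat h\ge0$.

In both cases put $\alpha_x=n\cdot\phi_x$, $\bar\alpha=\langle\alpha\rangle$, $\tilde\alpha=\alpha-\bar\alpha$ and $f=\theta\bar\alpha$. We write $d*h$ for the function with Fourier transform $d\,\hat h$.

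**Lemma 1.** *Assume $Hf=0$, and in case (b) also $Hh=H(\theta h)=0$. Then*
$$
(N-2)\int_p\epsilon\,d\,|\hat f|^2\le(N-2)\langle Q(\tilde\alpha)\rangle+\langle|n|^2Q'(\phi)\rangle+\mathcal R+\mathcal R_h, \tag{10}
$$
*where*
$$
\mathcal R=\Big\langle2(Z\alpha,HZ\alpha)+\sum_x\Big(|n|^2\chi_x+\frac{2g}N\alpha_x^2\Big)|(K\phi)_x|^2\Big\rangle .
$$
*In case (a), $\mathcal R_h=0$. In case (b),*
$$\mathcal R_h=N^2(\theta^2\bar\alpha,d*h)+N\langle|\phi(\theta h)|^2\rangle .$$

*Proof.* Consider the vector fields
$$
V^a_x=\theta_x(\alpha_xe_a-\phi_{x,a}n),\qquad U^a_x=-(K\phi_a)_x\,n .
$$
The first is a local rotation in the plane of $n$ and $e_a$. The second is a correction at high momenta. Put $Y^a=\operatorname{div}_S(V^a+U^a)$. Appendix A shows that
$$
\sum_a\langle(Y^a)^2\rangle\le(N-2)\langle Q(\alpha)\rangle+\langle|n|^2Q'(\phi)\rangle+\mathcal R+(N-1)\big[(N-2)(\theta^2\bar\alpha,h)+\langle|\phi(\theta h)|^2\rangle\big]. \tag{11}
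$$
The last bracket is absent in case (a).

Let $X^a=\phi_a(Lf)$, $I=(f,Lf)$ and $I_d=\int_p\epsilon d|\hat f|^2$. By (7) and $Hf=0$,
$$
\sum_a\langle X^aY^a\rangle=(N-1)I,\qquad \sum_a\langle(X^a)^2\rangle=N(I-I_d).
$$
Expanding $\sum_a\langle(Y^a-\frac{N-1}NX^a)^2\rangle\ge0$ shows that the left side of (11) is at least $(N-2)(I+I_d)$.

On the right side, $\langle Q(\alpha)\rangle=\langle Q(\tilde\alpha)\rangle+I-(\theta^2\bar\alpha,L\bar\alpha)$, so $I$ cancels. In case (a), $L\bar\alpha=0$. In case (b), $L\bar\alpha=N(h-d*h)$. The terms containing $(\theta^2\bar\alpha,h)$ then combine to $-(N-2)(\theta^2\bar\alpha,h)$. This is nonpositive, because all the Fourier transforms involved are nonnegative. ∎

With $H=0$, case (a) is the ordinary Bogoliubov inequality. It gives $d(p)\lesssim M^{-2}$ almost everywhere. Together with $N\delta_*\le M^2+C$, this implies
$$
\delta_*\lesssim N^{-1/2}. \tag{12}
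$$

Using (5), (9) and (12), we prove in Appendix B that the singlets concentrate on every scale.

**Lemma 2.** *For $f\in\ell^1$ let $[f]=|f|_1\big(N^{-1/2}|f|_{3/2}+\delta_*|f|_1\big)$. For every $s<\infty$,*
$$
\|F(f,f')-(f,G_0f')\|_s\lesssim\sqrt{[f][f']}. \tag{13}
$$
*In particular, $\|F(x,y)-G_0(x-y)\|_s\lesssim N^{-1/2}$ and $\|\chi_x\|_s\lesssim N^{-1/2}$.*

We now choose $H$. Fix a smooth radial function $0\le\Theta\le1$ that equals $1$ for $|p|\le1$ and $0$ for $|p|\ge2$. For $\Lambda\le1$, set
$$
\hat\ell(p)=\Theta(p/\Lambda),\qquad \hat H=(1-\hat\ell)/\epsilon ,
$$
and assume that $\hat\theta$ is supported in $|p|\le\Lambda/2$. A dyadic decomposition in momentum gives
$$
|H|_1+|2H-HLH|_1\lesssim\Lambda^{-2},\qquad |\nabla H(x)|+\Lambda|H(x)|\lesssim(1+|x|)^{-2}(1+\Lambda|x|)^{-2}. \tag{14}
$$

Write $\epsilon=\epsilon(q)$ and $\epsilon'=\epsilon(q')$. The kernel of $Z$ in momentum space is $\hat\theta(q-q')(\epsilon'-\epsilon)$, and $2\hat H-\epsilon\hat H^2=(1-\hat\ell^2)/\epsilon$. The free-field values of the two quadratic forms therefore nearly cancel:
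$$
\operatorname{tr}(QG_0)+\operatorname{tr}(Q'G_0)=\int_q\int_{q'}|\hat\theta(q-q')|^2\frac{(\epsilon-\epsilon')^2}{\epsilon\epsilon'}\,\hat\ell(q)^2\lesssim\Lambda|\nabla\theta|_2^2 .
$$
The last step uses $|\epsilon-\epsilon'|\lesssim|q-q'|(|q|+|q'|)$.

Suppose that a number $E$ satisfies
$$
\begin{aligned}
\langle Q(\tilde\alpha)\rangle&\le\langle|n|^2\rangle\operatorname{tr}(QG_0)+E|\nabla\theta|_2^2,\\
\langle|n|^2Q'(\phi)\rangle&\le N\langle|n|^2\rangle\operatorname{tr}(Q'G_0)+NE|\nabla\theta|_2^2,\\
\mathcal R&\le NE|\nabla\theta|_2^2 .
\end{aligned} \tag{15}
$$
Since $\operatorname{tr}(QG_0)\ge0$, Lemma 1 then gives
$$
\int_p\epsilon\,d\,|\hat f|^2\lesssim\big(\Lambda\langle|n|^2\rangle+E\big)|\nabla\theta|_2^2+\mathcal R_h/N. \tag{16}
$$

## IV. THE MOMENTUM DISTRIBUTION IN THE CONDENSATE PHASE

A fixed-order expansion cannot exclude a contribution to $\delta$ from momenta that tend to zero with $1/N$. The following result excludes it whenever a condensate is present.

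**Proposition 3.** *For every $\tau>0$ there is $p_0>0$ such that, for all large $N$, every pure phase with $M^2\ge N^{-1/25}$ satisfies*
$$
\int_{|p|\le p_0}\frac{d}{\epsilon}\le\tau\delta_* .
$$

We split the integral at the length $R_*=N^{1/20}\delta_*^{-1/2}$. By (12),
$$
R_*\to\infty,\qquad R_*\le N^{11/20},\qquad \delta_*R_*\lesssim N^{-1/5}. \tag{17}
$$

### A. Lowest momenta

Take case (a) with $\Lambda=\delta_*^{1/2}\ge N^{-1/2}$. We verify (15) one line at a time.

*First line.* Let $\phi_\parallel$ be the component along $M$, and let $d_\parallel\ge0$ be its deficit. Integration by parts and Lemma 2 give
$$\int_qd_\parallel=\langle\chi_0\phi_{0,\parallel}\psi_{0,\parallel}\rangle\lesssim N^{-1/2}(1+|M|).$$
The nearest-neighbor covariance of $\phi_\parallel$ differs from its free value by $-\int_qd_\parallel\cos q_j/\epsilon$. This is at most $\frac12\int_qd_\parallel$, because $\cos q_j<0$ implies $\epsilon>2$. The error is therefore $\lesssim M^2N^{-1/2}(1+|M|)$.

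*Second line.* If $|q|\ge\Lambda$ and $|q-q'|\le\Lambda/2$, then $(\epsilon-\epsilon')^2\lesssim|q-q'|^2\epsilon$. Hence $Q'$ and $Z^THZ$, evaluated on any plane wave, are $O(|\nabla\theta|_2^2)$. The error in the second line is thus $\lesssim M^2(M^2/N+\delta)\lesssim M^2\delta_*$. The first term of $\mathcal R$ obeys the same bound.

*Third line.* Let $K_x$ be row $x$ of $K$. The estimate just used gives
$$\sum_x(K_x,G_0K_x)\lesssim|\nabla\theta|_2^2\int_{|q|\ge\Lambda}|q|^{-4}\lesssim|\nabla\theta|_2^2/\Lambda .$$
Moreover,
$$
K_x(y)=\sum_{z\sim y}[H(x-z)-H(x-y)](\theta_y-\theta_z)+H(x-y)(L\theta)_y ,
$$
and $|L\theta|_2\lesssim\Lambda|\nabla\theta|_2$. By (14) and Young's inequality,
$$
\sum_x|K_x|_1^2\lesssim\Lambda^{-2}|\nabla\theta|_2^2,\qquad \sum_x|K_x|_{3/2}^2\lesssim(\ln N)^2|\nabla\theta|_2^2 .
$$
Thus $\sum_x[K_x]\lesssim|\nabla\theta|_2^2\ln N$. Lemma 2 and (9) now give
$$
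\sum_x\langle\chi_xF(K_x,K_x)\rangle\lesssim\Big(\frac{\delta_*}\Lambda+\frac{\ln N}{\sqrt N}\Big)|\nabla\theta|_2^2,
$$
$$
\sum_x\langle\alpha_x^2F(K_x,K_x)\rangle\lesssim\frac{NM^2\delta_*}\Lambda|\nabla\theta|_2^2 .
$$

Altogether, (15) holds with $E\lesssim M^2\Lambda(\ln N+|M|)$. Here $f=M^2\theta$, and $\theta$ is arbitrary apart from its momentum support. So (16) gives
$$d(p)\lesssim\delta_*^{1/2}N^{1/25}\ln N\qquad\text{for almost every }|p|<\Lambda/2 .$$
Since $1/R_*<\Lambda/2$,
$$
\int_{|p|\le1/R_*}\frac d\epsilon\lesssim\delta_*N^{1/25-1/20}\ln N=o(\delta_*). \tag{18}
$$

### B. Intermediate momenta

Fix $0<\eta\le1/4$ and a large constant $R_0$. For $R_0\le R\le R_*$, take case (b) with
$$
\hat\theta=\Theta(Rp),\qquad \hat h=\Theta(p/k),\qquad k=\eta/R,\qquad \Lambda=R^{-1/6}.
$$
The support conditions of Lemma 1 hold. Also $|\theta|_2^2\lesssim R^{-3}$ and $|\nabla\theta|_2^2\lesssim R^{-5}$.

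By (17), $\delta_*\ll k$. Therefore $\bar\alpha_0=M^2+N\int_p\hat hG$ is bounded above and below by multiples of $Nk$. The Fourier transform of $\bar\alpha$ is a positive measure supported in $|p|\le2k$, so
$$
\hat f(p)=\bar\alpha_0\qquad\text{for }|p|\le1/(2R). \tag{19}
$$

We have $[h]\lesssim N^{-1/2}k+\delta_*$ and $[\ell]\lesssim N^{-1/2}\Lambda+\delta_*$. Let $\ell_x$ and $H_x$ denote translates, and split $\alpha_x=\alpha_x^<+\alpha_x^>$ with
$$\alpha^<_x=\alpha(\ell_x),\qquad\alpha_x^>=\alpha(LH_x).$$
Lemma 2 gives
$$
\||n|^2\|_s\lesssim Nk,\qquad \|\alpha_x\|_4\lesssim Nk+\sqrt N,
$$
$$
v:=\max_x\operatorname{Var}\alpha_x^<\lesssim Nk\Lambda+N^{3/2}\delta_*\Lambda+N^2\delta_*^2. \tag{20}
$$
Since $N\ge R^{20/11}$, the following parameter is small:
$$
\omega:=\Lambda^{-4}\Big(k+\frac1{Nk}+\frac1{\sqrt N}\Big)\le C_\eta R^{-5/33}. \tag{21}
$$

*First line of (15).* Because $Hh=0$, the vector field $z\mapsto H_x(z)\,n$ leaves $n$ unchanged. Its divergence $\operatorname{div}_S$ equals $\alpha_x^>+J_x$, where
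$$
J_x=\sum_zH_x(z)\chi_z\alpha_z,\qquad \|J_x\|_2^2\lesssim\Lambda^{-4}(Nk^2+1)\le Nk\,\omega .
$$
By (7), for any $f'\in\ell^1$,
$$
\operatorname{Cov}(\alpha_x^>,\alpha(f'))=\langle|n|^2\rangle(H_x,f')-\langle J_x\tilde\alpha(f')\rangle .
$$
The choice $f'=LH_x$ shows that $\operatorname{Var}\alpha_x^>\lesssim Nk(1+\omega)$.

Now decompose
$$\operatorname{Cov}(\alpha_x,\alpha_y)=\operatorname{Cov}(\alpha_x^>,\alpha_y)+\operatorname{Cov}(\alpha_y^>,\alpha_x^<)+\operatorname{Cov}(\alpha_x^<,\alpha_y^<).$$
Since $H+H*\ell=G_0-\ell*\ell*G_0=G_0+O(\Lambda)$, we find
$$
\big|\operatorname{Cov}(\alpha_x,\alpha_y)-\langle|n|^2\rangle G_0(x-y)\big|\lesssim Nk(\Lambda+\sqrt\omega+\omega)+v .
$$

*Second line.* By (14), the absolute values of the matrix elements of $Q'$ sum to $O(\Lambda^{-2}|\nabla\theta|_2^2)$. Lemma 2 then bounds the error by a multiple of $Nk\,N^{-1/2}\Lambda^{-2}\le Nk\,\omega$.

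*Third line.* We have $\sum_x|K_x|_1^2\lesssim\Lambda^{-4}|\nabla\theta|_2^2$ and $\||(K\phi)_x|^2\|_s\lesssim N|K_x|_1^2$. Hölder's inequality and (20) give
$$
\mathcal R\lesssim\Lambda^{-4}\big(N^{3/2}k+N^2k^2+N\big)|\nabla\theta|_2^2= N\cdot Nk\,\omega\,|\nabla\theta|_2^2 .
$$

Thus (15) holds with
$$
E\le C_\eta\big(NkR^{-1/14}+N^{3/2}\delta_*R^{-1/6}+N^2\delta_*^2\big).
$$

It remains to bound $\mathcal R_h$. First,
$$(\theta^2\bar\alpha,d*h)\le|\theta|_2^2\,\bar\alpha_0\int_qd\,\hat h .$$
Second, the Fourier transform of $\theta h$ is $O(k^3)$ and is supported in $|p|\le3/R$. Hence $\langle|\phi(\theta h)|^2\rangle\lesssim Nk^6/R$.

Insert these bounds and (19) in (16), and multiply by $R^4/(Nk)^2$:
$$
R^4\!\!\int_{|p|\le1/(2R)}\!\!\epsilon\,d\le\frac{CR^2}\eta\int_{|q|\le2\eta/R}\!\!d+C_\eta\Big[\frac{R^{-1/14}}N+\frac{\delta_*R^{5/6}}{\sqrt N}+\delta_*^2R\Big]. \tag{22}
$$
The constant $C$ does not depend on $\eta$.

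Sum (22) over $R=2^jR_0\le R_*$. The left side controls $\int d/\epsilon$ on the shell $1/(4R)<|p|\le1/(2R)$. For fixed $q$, the sum of $R^2/\eta$ over $R\le2\eta/|q|$ is $O(\eta/|q|^2)$. The first term on the right therefore sums to $O(\eta\delta)$. Using (17) for the other terms and adding (18), we obtain
$$
\int_{|p|\le1/(2R_0)}\frac d\epsilon\le\delta_*\big[C\eta+C_\eta R_0^{-1/14}+o(1)\big].
$$
Choose $\eta$ small, then $R_0$ large, then $N$ large. This proves Proposition 3. ∎

## V. THE COMPOSITE-FIELD PROPAGATOR AND THE SELF-ENERGY

### A. The deficit is of order $1/N$

We first show that $\delta_*\lesssim1/N$. If $M^2<1$, this follows from (9).

Suppose $M^2\ge1$. By Lemma 2, $\operatorname{Cov}(\chi_0,F(0,x))=O(1/N)$ uniformly in $x$. Sum (8) against the kernel with Fourier transform $\Theta(p/\mu)$, for a fixed small $\mu$. The right side is $O(\mu^2\delta)$. By (12), the coefficient of $\bar\chi$ on the left is at least a positive multiple of $\mu$. Hence $\bar\chi\le C[\mu\delta+1/(N\mu)]$.

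Equation (8) at $x=0$ gives the same upper bound for $\int_pd$. Proposition 3 with $\tau=1/4$ then yields
$$
\delta\le\tfrac14\delta_*+Cp_0^{-2}\big[\mu\delta+1/(N\mu)\big].
$$
Choosing $\mu$ small proves the claim. By (6) and (9), $M^2$, $\xi$ and $N\bar\chi$ are all bounded.

### B. The composite-field propagator

Take any sequence of pure phases with $N\to\infty$. Pass to a subsequence along which $\nu$, $M^2$ and $N\bar\chi$ converge, and along which the bounded limits
$$
c(x,y)=\lim N\operatorname{Cov}(\chi_0,F(x,y)),\qquad s(x)=g\,c(x,x)=\lim N\operatorname{Cov}(\chi_0,\chi_x)
$$
exist. The function $s$ is the Fourier transform of a finite positive measure $\hat s$.

Apply (7) with $X=\chi_0-\bar\chi$ and with $V$ supported at $x$ and equal to $\phi_y/N$ there. By Lemma 2, replacing $F(x,y)$ by $G_0(x-y)$ in $N\langle X\chi_xF(x,y)\rangle$ costs $O(N^{-1/2})$. In the limit,
$$
L_xc(x,y)=D(x)G_0(x-y),\qquad D(x):=2g\mathbf 1_{x=0}-s(x).
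$$

Let $G_\mu=(L+\mu^2)^{-1}$. Lemma 2 gives $|\sum_wf_wc(w,y)|\lesssim(|f|_1|f|_{3/2})^{1/2}$. For $f=\mu^2G_\mu(x-\cdot)$ this tends to zero as $\mu\to0$. Therefore
$$
c(x,y)=\lim_{\mu\to0}\sum_wG_\mu(x-w)D(w)G_0(w-y). \tag{23}
$$

Let $\Pi_\mu$ be the Fourier transform of the product $G_\mu G_0$. It increases to $\Pi$ as $\mu\to0$, and $\int_q\Pi=G_0(0)^2$. At $x=y$, Eq. (23) says that every Fourier coefficient of
$$(g^{-1}+\Pi_\mu)\,\hat s-2g\Pi_\mu\,\frac{d^3q}{(2\pi)^3}$$
tends to zero. By monotone convergence, $(g^{-1}+\Pi)\hat s=2g\Pi\,d^3q/(2\pi)^3$. There is no atom at $q=0$, because $\Pi(0)=\infty$.

It follows that $\hat D=\mathcal D$. Setting $x=0$ in (23) now gives
$$
c(0,y)=\int_pe^{ipy}\,\frac{\Sigma(p)}{\epsilon(p)}. \tag{24}
$$
The function $\Sigma$ is continuous, being the convolution of a bounded function with an integrable one.

### C. Proof of the theorem

The positive measures with density $Nd/\epsilon$ have bounded mass. Pass to a further subsequence with weak limit $\mathfrak m$, and put $\chi_*=\lim N\bar\chi$. Equations (8) and (24) show that, away from $p=0$, the measure $\mathfrak m$ has density
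$$
\frac{\chi_*+\Sigma(p)}{\epsilon(p)^2}.
$$
But $\mathfrak m$ is finite, and $\epsilon^{-2}$ is not integrable at the origin. Hence $\chi_*=-\Sigma(0)$, and (6) gives $\xi\to\xi_\infty$.

The same formula shows that $\Sigma(p)\ge\Sigma(0)$ and that $b(g)<\infty$. Since $\mathcal D$ is not constant, neither is $\Sigma$, so $b(g)>0$. By (6),
$$
\lim M^2=\xi_\infty+b(g)+\mathfrak m(\{0\}). \tag{25}
$$

After passing to a subsequence once more, one of two cases holds.

1. $M^2\ge N^{-1/25}$ throughout. Proposition 3 gives $\mathfrak m(\{0\})=0$, so $\lim M^2=\xi_\infty+b(g)\ge0$.
2. $M^2<N^{-1/25}$ throughout. Then $\lim M^2=0$, and (25) gives $\xi_\infty+b(g)\le0$.

In both cases $\lim M^2=\max\{\xi_\infty+b(g),0\}$. Only the second case is possible when $\xi_\infty<-b(g)$.

The original sequence was arbitrary, so these conclusions are uniform over pure phases. Averaging over the phases proves (3) and the bound $\rho_0\le N^{-1/25}$. The limit of $b(g)/g$ is computed in Appendix C. ∎

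## VI. RELATED MEAN-FIELD APPROXIMATIONS

The leading-order large-$N$ approximation gives the ideal-gas line $\rho_0=\rho-\rho_c^0$. It misses the constant $b(g)$.

LOAF reproduces the weak-coupling threshold, but not the behavior beyond it. In this section $\rho$ is the physical density, $\hbar=2m=k_B=1$, and $\lambda=8\pi a$. Put $\omega_k^2=k^2(k^2+2\chi')$ and $W_k=\coth(\omega_k/2T)/(2\omega_k)$. The LOAF equations in the condensate phase are [8]
$$
\frac{\chi'}\lambda=\rho_0+\chi'\!\int\!\frac{d^3k}{(2\pi)^3}\Big[W_k-\frac1{2k^2}\Big],\qquad
\rho=\rho_0+\int\!\frac{d^3k}{(2\pi)^3}\Big[(k^2+\chi')W_k-\frac12\Big],
$$
together with $\mu=2\lambda\rho-\chi'$.

Fix $T$ and write $2\chi'=\kappa^2$. Separate the static term $T/\omega_k^2$ from $W_k$. The remainder is smooth in $\omega_k^2$ and changes each equation by $O(\kappa^2)$ relative to its value at $\kappa=0$. The two integral terms are therefore
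$$\frac{T\kappa}{8\pi}+O(\kappa^2)\qquad\text{and}\qquad\rho_c^0-\frac{T\kappa}{8\pi}+O(\kappa^2)$$
(compare Ref. [18]). Setting $\kappa=aTt$, we find, up to $O(a^3)$,
$$
\begin{aligned}
\lambda\rho_0&=(aT)^2\,(t^2/2-t),\\
\lambda(\rho-\rho_c^0)&=(aT)^2\,(t^2/2-2t),\\
\mu-2\lambda\rho_c^0&=(aT)^2\,(t^2/2-4t).
\end{aligned} \tag{26}
$$

The condensate appears at $t=2$, where $\rho-\rho_c^0=-aT^2/4\pi$. This is the slope $2.33$. For $2<t<4$, however, the density increases while the chemical potential decreases. At weak coupling the LOAF free energy is therefore not convex in $\rho$, and a Maxwell construction replaces its continuous onset by a density jump. Kim and Chien [19] met a related difficulty when applying LOAF to a trapped gas.

The limit (3) has no such defect. The density is a continuous, increasing function of the reduced chemical potential $\nu$, and $\rho_0$ rises continuously from zero.

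## VII. RESULTS AND DISCUSSION

The theorem gives the following picture at every coupling. The condensation threshold lies at
$$
\rho=\rho_c^0-b(g),\qquad r=-gG_0(0)-\frac{\Sigma(0)-g\,b(g)}N .
$$
Above it, long-range order holds for every sufficiently large finite $N$. This includes a range of densities at which the ideal gas is normal.

In the limit, all density added above the threshold enters the condensate. The proof also gives the momentum distribution there: $N(1/\epsilon-G)$ converges weakly to $[\Sigma(p)-\Sigma(0)]/\epsilon^2$.

To express the threshold as a temperature shift, we use the standard identification of the classical field with the static mode of the gas [4,6]. Consider $N/2$ species with thermal wavelength $\lambda_T$, and let the lattice spacing be $l$. Then
$$g=16\pi^2Nal/\lambda_T^2 ,$$
and the density per species is $4\pi\langle|\phi|^2\rangle/(Nl\lambda_T^2)$. The threshold density per species thus shifts by
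$$\Delta\rho=-\frac{4\pi a}{\lambda_T^4}\cdot\frac{16\pi^2b(g)}g .$$
Let $\rho$ now denote the density per species. To first order, $\Delta T_c/T_0=-\frac23\Delta\rho/\rho$, so
$$
\frac{\Delta T_c}{T_0}=\frac{8\pi}{3\zeta(3/2)^{4/3}}\cdot\frac{16\pi^2b(g)}g\,\rho^{1/3}a . \tag{27}
$$
As $g\to0$, the coefficient of $\rho^{1/3}a$ tends to $2.33$.

The result has three limitations.

1. The limits are taken in the order infinite volume, $N\to\infty$, $g\to0$. We do not estimate the error at $N=2$, where the simulations [5] give a smaller slope.
2. The reduction of the quantum gas to the classical field is taken from Ref. [4] and is not proved here. It enters only in the interpretation (27).
3. Below the threshold we prove $\rho_0\le N^{-1/25}$, rather than $\rho_0=0$ at finite $N$. The threshold is thus that of the limiting condensate curve.

## VIII. CONCLUSIONS

We have determined the condensate density of the many-component classical Bose field in its critical region, with an error that vanishes as $N\to\infty$ at any fixed coupling. The limiting transition is continuous and thermodynamically stable. Its position is set by one loop of the composite-field propagator, and no contribution is lost at small momenta.

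This establishes, in a definite limit, the continuous onset and the slope $2.33$ that Ref. [8] obtained from an uncontrolled approximation. Removing the lattice at fixed $N$ would require treating the logarithmic mass renormalization. An extension to the quantum gas would require a substitute for Gaussian domination.

## APPENDIX A: BUILDING BLOCKS FOR LEMMA 1

We derive (11) in case (b). In case (a), $n$ is constant and all terms containing $h$ are absent.

Since $\phi_x\cdot V_x^a=0$, the auxiliary field drops out of the divergence of the rotation:
$$
\operatorname{div}_SV^a=(\alpha,Z\phi_a)+(N-1)\phi_a(\theta h). \tag{A1}
$$
The operator $Z$ is antisymmetric, and $(v,Z\theta v)=-(\theta v,Zv)=Q(v)$.

Along $V^a$, the vector $n$ changes by $w^a=\alpha(\theta h)e_a-\phi_a(\theta h)n$. The field $\alpha$ changes by $\theta(\alpha n_a-|n|^2\phi_a)+w^a\cdot\phi$. Also $\sum_aV^a_a=(N-1)\theta\alpha$. Differentiating (A1) gives
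$$
\sum_aV^a\cdot\nabla\operatorname{div}_SV^a=(N-2)Q(\alpha)+|n|^2Q(\phi)+(N-1)^2\alpha(\theta^2h)-\sum_a\phi_a(\theta h)(\alpha,Z\phi_a).
$$
By (A1) and (7), the last sum has expectation $(N-1)\langle\alpha(\theta^2h)-|\phi(\theta h)|^2\rangle$. Therefore
$$
\sum_a\langle(\operatorname{div}_SV^a)^2\rangle=\big\langle(N-2)Q(\alpha)+|n|^2Q(\phi)+(N-1)\big[(N-2)\alpha(\theta^2h)+|\phi(\theta h)|^2\big]\big\rangle. \tag{A2}
$$

The conditions $Hh=H(\theta h)=0$ imply that $U^a$ changes neither $n$ nor $\phi_a(\theta h)$. The cross term is thus the expectation of
$$
2\sum_aU^a\cdot\nabla\operatorname{div}_SV^a=-2|n|^2(Z\phi,HZ\phi)+2(Z\alpha,HZ\alpha). \tag{A3}
$$

Finally,
$$
\sum_aU^a\cdot S''U^a=|n|^2(K\phi,(L+\chi)K\phi)+\frac{2g}N\sum_x\alpha_x^2|(K\phi)_x|^2. \tag{A4}
$$
Derivatives of $n$ do not contribute to $\operatorname{tr}(\nabla U^a)^2$, because the range of $K$ is orthogonal to $h$. So
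$$\sum_a\operatorname{tr}(\nabla U^a)^2=|n|^2\operatorname{tr}(HZHZ)\le0,$$
since $H\ge0$ and $Z$ is antisymmetric. Adding (A2)–(A4) and using (7) proves (11).

## APPENDIX B: FLUCTUATIONS OF THE SINGLET FIELDS

We prove Lemma 2. For a real symmetric matrix $A$ with $0\le A\le\operatorname{diag}w$ and $w\in\ell^1$, put
$$
F(A)=\frac1N\sum_{x,y}A_{xy}\phi_x\cdot\phi_y,\qquad \beta(w)=N^{-1/2}|w|_{3/2}+\delta_*|w|_1 .
$$
We will show that
$$
\|F(A)-\operatorname{tr}AG_0\|_s\lesssim\beta(w). \tag{B1}
$$

### 1. Upper tails

Let $\gamma^2=\operatorname{tr}(AG_0)^2$. By the discrete Hardy-Littlewood-Sobolev inequality,
$$\gamma^2\le\sum_{x,y}w_xw_yG_0(x-y)^2\lesssim|w|_{3/2}^2 .$$
Linearize the quadratic form with an auxiliary Gaussian vector and apply (5). For $0\le t\gamma\le1/2$,
$$
\langle e^{t(\psi,A\psi)/2}\rangle\le\det(1-tA^{1/2}G_0A^{1/2})^{-N/2}\le\exp\Big[\frac{Nt}2\operatorname{tr}AG_0+\frac N2t^2\gamma^2\Big].
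$$
Take $t=1/(\gamma\sqrt N)$. The terms of $F(A)$ containing $M$ are bounded in $L^s$ by $C(M^2+|M|)|w|_1/N\lesssim\delta_*|w|_1$, using (5) and (9). We conclude that
$$
\|(F(A)-\operatorname{tr}AG_0)_+\|_s\lesssim\beta(w). \tag{B2}
$$
In particular, $F_x:=F(x,x)$ and $\chi_x$ have bounded moments. By (4) and (12), $\|(\chi_x)_+\|_s\lesssim N^{-1/2}$.

### 2. A dilation identity

For $V_x=w_x\phi_x/N$ we have $\operatorname{div}_SV=\Xi(w)$, where
$$
\Xi_x=\frac{\phi_x\cdot(L\phi)_x}N+\chi_xF_x-1=W_x-1+\frac{(L\chi)_x}{2g}+\chi_xF_x \tag{B3}
$$
and
$$W_x=\frac1{2N}\sum_{y\sim x}|\phi_x-\phi_y|^2 .$$
The free-field value of $W_x$ is $1$. So (B2) bounds $(W(w)-|w|_1)_+$ by $C\beta(w)$ in $L^s$, for $w\ge0$.

For even $s$, Eq. (7) gives $\|\Xi(w)\|_s^2\le(s-1)\|V\cdot\nabla\Xi(w)\|_{s/2}$. Direct differentiation gives
$$
V\cdot\nabla\Xi(w)=\frac{(w\phi,Lw\phi)+(w^2\phi,L\phi)}{N^2}+\frac2N\sum_xw_x^2(\chi_x+gF_x)F_x .
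$$
Hence
$$
\|\Xi(w)\|_s\lesssim N^{-1/2}|w|_2. \tag{B4}
$$

### 3. The lower tail of $\chi$

If $F_0\le1/28$, then $\chi_0<0$ by (4). If in addition $|(L\phi)_0|^2\le7N$, the first form of (B3) gives $\Xi_0\le-1/2$. The free-field value of $|(L\phi)_0|^2/N$ is $6$. By (B2) and (B4), the event $F_0\le1/28$ therefore has probability $O(N^{-s})$ for every $s$.

Multiply the second form of (B3) at $x=0$ by $-(\chi_0)_-^{s-1}$ and average. The Laplacian term is nonnegative, by translation invariance and because the multiplier is an increasing function of $\chi_0$. Thus
$$
\langle(\chi_0)_-^sF_0\rangle\lesssim N^{-1/2}\|(\chi_0)_-\|_s^{s-1}.
$$
Since $(\chi_0)_-\le|r|$, the exceptional event is negligible. We obtain $\|\chi_0\|_s\lesssim N^{-1/2}$.

Next use (4) to rewrite (B3) as
$$
\Big[G_0(0)+\frac L{2g}\Big]\chi=\Xi+1-W-\frac{\chi(\chi+\nu/N)}g .
$$
The operator on the left has a positive, summable inverse. Apply this inverse and sum against $w\ge0$. The last term contributes $O(|w|_1/N)$. By (B2) and (B4),
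$$\|\chi(w)_-\|_s\lesssim\beta(w).$$

### 4. Conclusion

By (4), the last bound and (B2) prove (B1) for $A=\operatorname{diag}w$. For general $A$, write
$$F(A)=F(\operatorname{diag}w)-F(\operatorname{diag}w-A)$$
and apply (B2) to the second term. This gives the lower tail in (B1).

Finally, $4F(f,f')=F(A_+)-F(A_-)$, where $A_\pm=(tf\pm f'/t)^{\otimes2}$. By the Cauchy-Schwarz inequality, $A_\pm\le\operatorname{diag}w$ with
$$w_x=2t^2|f|_1|f_x|+2t^{-2}|f'|_1|f'_x| .$$
Then $\beta(w)\le2t^2[f]+2t^{-2}[f']$. Optimizing over $t$ proves (13). ∎

## APPENDIX C: THE WEAK-COUPLING LIMIT

The function $|q|\Pi(q)$ is bounded above and below by positive constants, and it tends to $1/8$ as $q\to0$. With constants independent of $g\le1$,
$$
\mathcal D(q)\lesssim\min\{g,|q|\},\qquad 2g-\mathcal D(q)\lesssim\min\{g,g^2/|q|\}.
$$
Let
$$P_p(q)=\frac12\Big[\frac1{\epsilon(q-p)}+\frac1{\epsilon(q+p)}\Big]-\frac1{\epsilon(q)} .$$
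This function has zero integral, and it is $O(p^2/q^4)$ for $|q|\ge2|p|$. Moreover,
$$
\Sigma(p)-\Sigma(0)=\int_q\mathcal DP_p=-\int_q(2g-\mathcal D)P_p .
$$
Split the integrals at $|q|=2|p|$. The first representation bounds $\Sigma(p)-\Sigma(0)$ by $Cp^2\ln(2+g/|p|)$ for $|p|\le g$. The second bounds it by $Cg^2\ln(2+|p|/g)$ for $|p|\ge g$.

After rescaling $p$ and $q$ by $g$, these bounds justify dominated convergence in (2):
$$
\frac{b(g)}g\to\int\frac{d^3p}{(2\pi)^3}\frac1{p^4}\int\frac{d^3q}{(2\pi)^3}\frac2{1+8|q|}\Big[\frac1{q^2}-\frac1{(p-q)^2}\Big].
$$
This is the integral of Ref. [6].

To evaluate it, replace $p^{-4}$ by $(p^2+\mu^2)^{-2}$, which permits exchanging the integrations. The $p$ integral of the bracket is then
$$\frac{\mu}{8\pi q^2(q^2+\mu^2)} .$$
This function is positive, has integral $1/(32\pi^2)$ with respect to $d^3q/(2\pi)^3$, and concentrates at $q=0$ as $\mu\to0$. The limit is therefore $2/(32\pi^2)=1/(16\pi^2)$.
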